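\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\M{\mathcal M}
\def\St{{\rm St}}
\def\eps{\varepsilon}

\begin{document}
\title{Measurable exponential valuations on lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In every dimension $n$, we characterize the translatively exponential and ${\rm GL}(n,\Z)$ covariant valuations on lattice polytopes with measurable functions as values by one family of functional equations. We solve these equations for $n=3$, where the simple valuations are parametrized by an arbitrary measurable function on a simplicial cone. This extends the planar theorem of B\"or\"oczky, Domokos, Freyer, Haberl, Harcos and Li. We also prove that no such free parametrization exists for $n\geq 4$. The proofs use the Farey graph, Voronoi's reduction theory and $\ell^2$-Betti numbers.
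\end{abstract}

\section{Exponential valuations in higher dimensions}

Let $\mathcal P(\Z^n)$ be the family of polytopes with vertices in $\Z^n$. A map $Z$ from $\mathcal P(\Z^n)$ to a real vector space is a {\it valuation} if
$$
Z(P\cup Q)+Z(P\cap Q)=Z(P)+Z(Q)
$$
whenever all four sets belong to $\mathcal P(\Z^n)$. It is {\it simple} if it vanishes on polytopes of dimension less than $n$. By McMullen \cite[Theorem~8.1]{McM09}, a valuation extends to a linear map on the span $\Pi$ of the indicator functions of lattice polytopes. We identify sets with their indicator functions.

Let $\M(\Omega)$ be the space of real Lebesgue measurable functions on $\Omega$. Functions that agree almost everywhere are not identified. We call a valuation $Z:\mathcal P(\Z^n)\to\M(\R^n)$ {\it covariant} if it is translatively exponential and ${\rm GL}(n,\Z)$ covariant, that is, if
$$
Z(\Phi P+z)(x)=e^{\langle z,x\rangle}Z(P)(\Phi^Tx)
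$$
for all $\Phi\in{\rm GL}(n,\Z)$, $z\in\Z^n$ and $x\in\R^n$. The points $\Phi^Tx$ form the {\it orbit} of $x$. The basic simple example is $\mathcal L_+(P)(x)=\int_Pe^{\langle x,y\rangle}dy$.

The classification of valuations on lattice polytopes begins with Betke, Kneser \cite{BeK85}, whose theorem describes the possible values at $x=o$. Li, Ma \cite{LiM17} characterized the Laplace transform among continuous valuations on convex bodies. Covariant valuations on lattice polygons with values in formal power series were determined by Freyer, Ludwig, Rubey \cite{FMR} and by B\"or\"oczky, Domokos, Freyer, Haberl, Li \cite{B25}. For measurable values, the following is known.

\begin{theo}[B\"or\"oczky, Domokos, Freyer, Haberl, Harcos, Li \cite{B24}]
\label{planar}
The simple covariant valuations $\mathcal P(\Z^2)\to\M(\R^2)$ correspond bijectively to the measurable functions on an explicit planar set. A general covariant valuation is given by such a function together with its values at $\{o\}$ and $[o,e_1]$, which are restricted only by the symmetries of these two sets.
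\end{theo}

We determine how far Theorem~\ref{planar} extends. Its proof rests on unimodular triangulations, which need not exist if $n\geq3$. We work instead with the half-open cubes $W_k=(0,1]^k\times\{0\}^{n-k}$. Let $\varphi(t)=(e^t-1)/t$, with $\varphi(0)=1$. For $0\leq k\leq n$, we define $\varrho_k$ on $D_k=[0,\infty)^k\times\R^{n-k}$ by
\begin{equation}
\label{rhodef}
Z(W_k)(x)=\varphi(x_1)\cdots\varphi(x_k)\,\varrho_k(x).
\end{equation}

\begin{theo}
\label{alln}
For every $n\geq1$, formula \eqref{rhodef} is a bijection between the covariant valuations $Z:\mathcal P(\Z^n)\to\M(\R^n)$ and the tuples $(\varrho_0,\ldots,\varrho_n)$, $\varrho_k\in\M(D_k)$, with the following two properties.
\begin{description}
\item{(A)} $\varrho_k(\Phi^Tx)=\varrho_k(x)$ if $\Phi\in{\rm GL}(n,\Z)$ permutes $e_1,\ldots,e_k$.
\item{(B)} If $k\geq2$, $y\in[0,\infty)^{k-2}$, $a,b\geq0$ and $z\in\R^{n-k}$, then
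\begin{align*}
(a+b)\varrho_k(y,a,b,z)={}&b\,\varrho_k(y,a,a+b,z)+a\,\varrho_k(y,a+b,b,z)\\
&-ab\,\varrho_{k-1}(y,a+b,b,z).
\end{align*}
\end{description}
The valuation is simple if and only if $\varrho_0=\ldots=\varrho_{n-1}=0$. Thus simple covariant valuations correspond to the symmetric $\varrho\in\M([0,\infty)^n)$ with
\begin{equation}
\label{threeterm}
(a+b)\varrho(y,a,b)=b\,\varrho(y,a,a+b)+a\,\varrho(y,a+b,b).
\end{equation}
\end{theo}
\noindent{\bf Remark.} For $n=2$, the function called $\varrho(x,y)$ in \cite{B24} is our $\varrho(x,x+y)$.\\

For $n=2$, equation \eqref{threeterm} is a recursion along a tree. For $n\geq3$, it is imposed on every pair of variables, and the resulting system looks overdetermined. Nevertheless, for $n=3$ its general solution contains an arbitrary function of three variables. Let
\begin{align*}
\Omega_2&=\{(a,b):0<a\leq b<2a\}\cup\{(0,b):b\geq0\},\\
\widetilde\Omega_3&=\{x\in\R^3:0<x_1<x_2\mbox{ and }2x_2<x_3<x_1+2x_2\}.
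\end{align*}

\begin{theo}
\label{three}
Let $n=3$. There exist a set $\Omega_3\subset D_3$ that differs from $\widetilde\Omega_3$ in a null set, and an operator $R:\M(D_3)\to\M(\Omega_3)$ of the form
$$
R\varrho(x)=\varrho(x)-\sum_{\Phi^Tx\in(0,x_3)^3}c_\Phi(x)\,\varrho(\Phi^Tx),
$$
where the $c_\Phi$, $\Phi\in{\rm GL}(3,\Z)$, are measurable and only finitely many are non-zero at each $x$, such that the following hold.
\begin{description}
\item{(i)} The map $Z\mapsto R\varrho_3$ is a bijection from the simple covariant valuations onto $\M(\Omega_3)$. Its inverse expresses each $Z(P)(x)$ as a finite linear combination of values of $R\varrho_3$ on the orbit of $x$.
\item{(ii)} The map $Z\mapsto(\varrho_0,\varrho_1,\varrho_2|_{\Omega_2\times\R},R\varrho_3)$ is a bijection from all covariant valuations onto the quadruples of measurable functions in which the first two satisfy (A), the third is invariant under $(a,b,c)\mapsto(a,b,\pm c+ia+jb)$ for $i,j\in\Z$, and the fourth is arbitrary.
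\end{description}
\end{theo}
\noindent{\bf Remark.} By ergodicity, the data in (ii) amount, up to null sets, to a constant and to arbitrary measurable functions on $(0,\infty)$, $\Omega_2$ and $\widetilde\Omega_3$. The coefficients $c_\Phi$ come from an iterative construction, and we have no closed formula for them. On a null set of orbits, $\Omega_3$ is selected using the axiom of choice. The solutions of \eqref{threeterm} that vanish on a cube $[0,t]^3$ are explicit almost everywhere: Lemma~\ref{standard} computes them by a finite recursion from their values on $\widetilde\Omega_3\cap\{x_3>t\}$, and these values are arbitrary.\\

We call a bijection $Z\mapsto\tilde\varrho$ from the simple covariant valuations onto $\M(\Omega)$, for a measurable $\Omega\subset\R^n$, a {\it free parametrization} if
$$
\tilde\varrho(x)=\sum_{P\in\mathcal P(\Z^n)}c_P(x)\,Z(P)(x),
$$
where the $c_P$ are measurable and only finitely many are non-zero at each $x$. Theorem~\ref{planar} and Theorem~\ref{three} (i) provide free parametrizations. Our last result shows that dimension three is the limit.

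\begin{theo}
\label{sharp}
The simple covariant valuations $\mathcal P(\Z^n)\to\M(\R^n)$ admit a free parametrization if and only if $n\leq3$.
\end{theo}
\noindent{\bf Remark.} For $n\geq4$, we do not solve the equations of Theorem~\ref{alln}. In particular, we leave open whether every simple covariant valuation is then almost everywhere a multiple of $\mathcal L_+$.\\

Section~\ref{secCells} introduces the polyhedra that replace unimodular triangulations, and Section~\ref{secAlg} proves Theorem~\ref{alln}. Section~\ref{secSt} explains the role of $\widetilde\Omega_3$. The approximation result that deals with the behaviour near the origin is in Section~\ref{secApprox}. Theorems~\ref{three} and \ref{sharp} are proved in Sections~\ref{secThree} and \ref{secSharp}.

\section{Cones and cells}
\label{secCells}

Given $x\in\R^n$, we call $h(v)=\langle x,v\rangle$ the {\it height} of $v$, and we call $v$ {\it positive} if $h(v)>0$. In this section, $x$ is fixed. A {\it partial basis} is a subset of a basis of $\Z^n$. A {\it positive cone} is a set $C(v_1,\ldots,v_m)=\sum_i(0,\infty)v_i$, where $v_1,\ldots,v_m$ is a partial basis of positive vectors. For $m=0$, this is $\{o\}$. We have
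\begin{equation}
\label{split}
C(v_1,v_2,\ldots)=C(v_1,v_1+v_2,\ldots)\sqcup C(v_1+v_2,v_2,\ldots)\sqcup C(v_1+v_2,\ldots),
\end{equation}
where the dots stand for $v_3,\ldots,v_m$. Passing from polytopes to cones is the idea behind the formulas of Brion \cite{Bri88}, Lawrence and Varchenko. Additive functions of cones also underlie Shintani cocycles (see \cite{CDG15}). We need a version that allows $h$ to vanish on edges.

\begin{lemma}
\label{oda}
Let $V$ be a direct summand of $\Z^n$, and let $\xi$ be a real function on the positive cones with generators in $V$. If $\xi$ is additive with respect to \eqref{split}, then it extends linearly to the span of these cones.
\end{lemma}
\proof
For a regular fan $\Sigma$ with positive generators in $V$, let $\xi(\Sigma)$ be the sum of $\xi$ over its relatively open cones. This number is unchanged by the star subdivision at the sum $s$ of the generators $v_1,\ldots,v_k$ of a cone. For $k=2$, this is the hypothesis. For $k\geq3$, it follows by induction, since subdividing at $s$ and then at $v_1+v_2$ gives the same fan as subdividing at $v_1+v_2$ and then at $(v_1+v_2)+v_3+\ldots+v_k$.

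Any two regular fans with the same support are connected by such subdivisions and their inverses (W\l odarczyk \cite{Wlo97}, Morelli \cite{Mor96}; see also \cite{AMR99}). Hence $\xi(\Sigma)$ depends only on the support. Given finitely many positive cones, choose a regular fan such that each of them is a union of relatively open cones of the fan. Induction on the dimension gives $\xi(C)=\sum_{C'\subset C}\xi(C')$ for the given cones and their faces, where $C'$ runs over the cones of the fan. The lemma follows, as the $C'$ are disjoint.
\endproof

An {\it open basic simplex} is the relative interior of $z+{\rm conv}\{o,w_1,\ldots,w_j\}$, where $z\in\Z^n$ and $w_1,\ldots,w_j$ is a partial basis. Betke, Kneser \cite{BeK85} proved that every lattice polytope is an integer combination of open basic simplices in its affine hull (see also \cite[Section~2]{BoL19}).

\begin{lemma}
\label{null}
Let $g$ be a linear combination of lattice polytopes in a $j$-dimensional affine subspace $L$ spanned by lattice points. If $g$ vanishes almost everywhere on $L$, then it is a combination of open basic simplices in $L$ of dimension less than $j$.
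\end{lemma}
\proof
We use induction on $j$, the case $j=0$ being trivial. Fix a lattice point $p\in L$, and calculate modulo lattice polytopes in $L$ of dimension less than $j$. Every $j$-polytope is then the signed sum of the pyramids with apex $p$ over its facets. Hence $g$ is the sum of the pyramids over the functions $g_H$, where $H\not\ni p$ is a hyperplane of $L$, and $g_H$ is the signed combination of the facets lying in $H$. Almost everywhere on $H$, the function $g_H$ is the jump of $g$ across $H$, which is zero. By induction, $g_H$ is a combination of lattice polytopes of dimension at most $j-2$. Forming pyramids is a linear operation, so $g$ is a combination of lattice polytopes of dimension less than $j$. Now apply the theorem of Betke and Kneser.
\endproof

Let $w_1,\ldots,w_j,v_1,\ldots,v_m$ be a partial basis with $h(w_i)=0$ and $h(v_i)>0$, and let $Q$ be the open basic simplex above. We call $Q+C(v_1,\ldots,v_m)$ a {\it cell} with {\it base} $Q$, {\it rank} $j$ and {\it level} $h(z)$. Let $\mathcal E$ be the span of all cells. Let $\mathcal G_x$ be the group of affine automorphisms of $\Z^n$ that preserve $h$. Given an edge $[p,p+u]$ of an open basic simplex $Q$, we write $Q^-$ and $Q^+$ for the open facets opposite to $p+u$ and to $p$, respectively.

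\begin{lemma}
\label{sweep}
Every $P\in\mathcal P(\Z^n)$ is an integer combination of cells of dimension at most $\dim P$. For fixed $P$, the combination can be chosen to depend on $x$ only through the signs of finitely many linear forms.
\end{lemma}
\proof
It suffices to treat an open basic simplex $Q$. If $h$ is constant on $Q$, then $Q$ is a cell. Otherwise, $Q$ has an edge with positive vector $u$, and
$$
Q^-+C(u)=Q\sqcup Q^+\sqcup(Q^++C(u)).
$$
We solve this for $Q$ and repeat the step for $Q^\pm$, keeping the summand $C(u)$.
\endproof

\begin{prop}
\label{extend}
Let $\xi$ be a $\mathcal G_x$ invariant real function on cells that is additive when \eqref{split} is applied to the cone of a cell. Then $\xi$ extends linearly to $\mathcal E$.
\end{prop}
\proof
Call a formal linear combination of cells {\it trivial} if both its sum as a function and its $\xi$-value are zero. We describe three kinds of trivial combinations. Let $L$ be the affine hull of a base, let $W$ be the lattice of integer vectors parallel to $L$, and write $\Z^n=W\oplus V$.

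(a) Let $Q+C(v,\ldots)$ be a cell, and let $[p,p+w]$ be an edge of $Q$. The set $Q+C(v,v+w,\ldots)$ is the disjoint union of the cells
$$
Q+C(v,\ldots),\qquad Q^++C(v,\ldots),\qquad Q^++C(v,v+w,\ldots).
$$
It is preserved by an element of $\mathcal G_x$ that interchanges $p$ with $p+w$ and $v$ with $v+w$, and fixes the other vertices and generators. So, modulo a trivial combination, $Q+C(v,\ldots)$ and $Q+C(v+w,\ldots)$ differ by cells of the same level and smaller rank. If $Q$ spans $L$, then its edges generate $W$, and such steps move all generators of the cone into $V$.

(b) If $Q\subset L$, the cones $C_i$ have generators in $V$, and $\sum c_iC_i=0$, then $\sum c_i(Q+C_i)$ is trivial by Lemma~\ref{oda}.

(c) If $Q_i\subset L$, the cone $C$ has generators in $V$, and $\sum c_iQ_i=0$, then $\sum c_i(Q_i+C)$ is trivial. Indeed, $\xi(Q_i+C)$ depends only on $\dim Q_i$ by invariance. Counting lattice points in dilates gives $\sum c_i\binom{t-1}{\dim Q_i}=0$ for all integers $t\geq1$, so the $c_i$ sum to zero in each dimension.

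Now take a formal combination whose sum is the zero function. Let $j$ be the largest rank occurring at its lowest level, and let $L$ be spanned by a base of this level and rank. By (a) and (b), we may assume that the distinct cones of the cells whose bases span $L$ have generators in $V$ and are linearly independent. Almost every $y\in L$ lies outside the closures of all other cells. Restricting to a neighbourhood of $y$ in $y+\R V$, we see that for each of these cones, the accompanying combination of bases vanishes at $y$. By Lemma~\ref{null} and (c), we can therefore replace the cells whose bases span $L$ by cells of the same level and smaller rank. No new level is ever created, so repeating this leads to the empty combination. Hence the original combination is trivial.
\endproof

\section{Algebraic characterization, and the proof of Theorem~\ref{alln}}
\label{secAlg}

To a cell $Q+C$ as above, we associate the {\it boxes}
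$$
B_i=z+(0,1]w_1+\ldots+(0,1]w_i+C,\qquad 0\leq i\leq j.
$$
The standard triangulation of the cube divides each box into cells with cone $C$. Write $\binom{t-1}{j}=\sum_i\alpha_{ji}t^i$. The $t$-fold dilate of a half-open $i$-cube contains $t^i$ lattice points. So the count in (c) above shows that every $\mathcal G_x$ invariant linear functional $\xi$ on $\mathcal E$ satisfies
\begin{equation}
\label{cellbox}
\xi(Q+C)=\sum_{i=0}^j\alpha_{ji}\,\xi(B_i).
\end{equation}
As $\alpha_{jj}\neq0$, the values on cells and on boxes determine each other.

\proof[Proof of Theorem~\ref{alln}]
Let $Z$ be covariant. Property (A) is immediate. Fix $x$, and let $T_v$ be the translation by $v$. For $g\in\mathcal E$, there are positive lattice vectors $v_i$ with $\prod_i(1-T_{v_i})g\in\Pi$, and we set
$$
\xi(g)=\frac{Z\big(\prod_i(1-T_{v_i})g\big)(x)}{\prod_i(1-e^{h(v_i)})}.
$$
By covariance, this does not depend on the $v_i$, and $\xi$ is a $\mathcal G_x$ invariant linear extension of $Z(\cdot)(x)$. If $u_1,\ldots,u_n$ is a basis of $\Z^n$ that starts with $w_1,\ldots,w_j,v_1,\ldots,v_m$, then \eqref{rhodef} gives
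\begin{equation}
\label{boxvalue}
\xi(B_j)=\frac{(-1)^me^{h(z)}}{h(v_1)\cdots h(v_m)}\,\varrho_{j+m}\big(h(u_1),\ldots,h(u_n)\big).
\end{equation}
Given (A), the additivity of \eqref{boxvalue} with respect to \eqref{split}, for all $x$, is exactly (B) with $a,b>0$. If $ab=0$, then (B) holds trivially. Moreover, \eqref{cellbox}, \eqref{boxvalue} and Lemma~\ref{sweep} show that $\varrho_0,\ldots,\varrho_k$ determine $Z$ on polytopes of dimension at most $k$. This proves injectivity and the criterion for simplicity.

Conversely, let $(\varrho_k)$ satisfy (A) and (B). For each $x$, define $\xi$ on cells by inserting \eqref{boxvalue} into \eqref{cellbox}. By (A), this is independent of all choices and $\mathcal G_x$ invariant. By (B), it is additive with respect to \eqref{split}. Proposition~\ref{extend} extends $\xi$ to $\mathcal E\supset\Pi$, and $Z(P)(x)=\xi(P)$ is a valuation. It is covariant because \eqref{boxvalue} is, and $Z(P)$ is measurable by Lemma~\ref{sweep}. The extension satisfies \eqref{boxvalue} since \eqref{cellbox} is invertible. Applying $\prod_i(1-T_{v_i})$ to a box gives \eqref{rhodef}.
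\endproof

\section{Simple valuations and the Steinberg module}
\label{secSt}

By Bykovskii \cite{Byk03} (see also Church, Putman \cite{ChP17}), the rational Steinberg module $\St_n$ is the $\Q$-vector space generated by symbols $[v_1,\ldots,v_n]$, one for each ordered basis of $\Z^n$, with the following defining relations. The symbols are alternating, they are unchanged by $v_i\mapsto-v_i$, and
\begin{equation}
\label{manin}
[v_1,v_2,\ldots]=[v_1,v_1+v_2,\ldots]+[v_1+v_2,v_2,\ldots].
\end{equation}
Call $x$ {\it generic} if its coordinates are linearly independent over $\Q$. For generic $x$, the formula
\begin{equation}
\label{mu}
\mu_x([v_1,\ldots,v_n])=\frac{\det(v_1,\ldots,v_n)}{h(v_1)\cdots h(v_n)}\,\varrho\big(|h(v_1)|,\ldots,|h(v_n)|\big)
\end{equation}
is a bijection between the symmetric solutions of \eqref{threeterm} on the part of the orbit of $x$ in $D_n$ and the $\Q$-linear maps $\mu_x:\St_n\to\R$. Indeed, the positive vectors among $\pm v_1,\pm v_2,\pm(v_1+v_2)$ have the form $u,w,u+w$, so \eqref{manin} turns into \eqref{threeterm}.

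Until the end of Section~\ref{secThree}, let $n=3$ and $S=\St_3$. We recall the description of $S$ as the first homology of the Tits building. {\it Points} and {\it lines} are those of the projective plane over $\Q$, and a {\it flag} is a pair $(v,\ell)$ with $v\in\ell$. Then $S$ consists of the finite rational combinations of flags whose coefficients sum to zero at each point and on each line. Put $[a,b]=(b,\ell)-(a,\ell)$ for $a,b\in\ell$. The sum of these over the steps of any closed path of points lies in $S$. The symbols are given by
$$
[a,b,c]=[a,b]+[b,c]+[c,a],
$$
and we use this notation for any three points. Let $S_v$ be the space of combinations of flags at $v$ with coefficient sum zero. Each $s\in S$ is a finite sum $s=\sum_vs_v$ with $s_v\in S_v$.

Let $x$ be generic. We represent each point by its positive primitive vector. A {\it frame} is a triple of points forming a basis of $\Z^3$. We identify it, up to sign, with its symbol, and we call its highest point its {\it top}. A frame is {\it standard} if its heights, in increasing order, form a point of $\widetilde\Omega_3$. For $0<t\leq\infty$, let $F_t\subset S$ be the span of the frames with heights at most $t$. Filtrations by an integer valued linear form appear in the work of Maazen and in \cite{ChP17}.

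\begin{lemma}
\label{standard}
\begin{description}
\item{(i)} For each point $v$, the elements $\Delta_v$, where $\Delta$ runs over the standard frames with top $v$, form a basis of $S_v$.
\item{(ii)} If $0<t<t'\leq\infty$, then the standard frames whose top has height in $(t,t']$ form a basis of $F_{t'}$ modulo $F_t$.
\end{description}
\end{lemma}
\proof
For (i), we scale $x$ so that $h(v)=1$. The lines through $v$ are the vertices of the Farey graph of $\Z^3/\Z v$. Each has a unique representative $a$ that is primitive modulo $v$ and has $0<h(a)<\frac12$. Two vertices $a,b$ are adjacent if $[v,a,b]$ is a frame. Since $[v,a,b]_v=(v,vb)-(v,va)$, we must show that the edges given by standard frames form a spanning tree.

Let $ab$ be an edge with $h(a)<h(b)$. It lies in two Farey triangles. Their third vertices are $b-a$ and $c$, where $c=a+b$ if $h(a+b)<\frac12$, and $c=v-a-b$ otherwise. The edge is standard if and only if $h(c)<h(b)$.

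If $ab$ is not standard, then we replace it by $ac$ and $cb$. If $c=v-a-b$, then both new edges are standard, because the three heights sum to $1$ and $h(c)$ is the largest. If $c=a+b$, then in each new edge the smaller height is at least $h(a)$, and the sum of the heights has grown by at least $h(a)$. So the process stops, and the standard edges connect all vertices.

A simple cycle of standard edges would bound a polygon made of $N$ Farey triangles, with $N-1$ diagonals. In each triangle, the side opposite to the highest vertex is not standard, so it is a diagonal. No edge $ab$ arises in this way from both of its triangles, as $h(b-a)<h(b)$. Thus $N\leq N-1$, a contradiction.

For (ii), we note that $s_v=0$ if $s\in F_t$ and $h(v)>t$. Independence follows from (i), applied to the highest top in a relation. For spanning, it suffices to show that for finite $r$, every frame with heights at most $r$ is a combination of standard frames with heights at most $r$ modulo $F_{2r/3}$. We use
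$$
[v,a,b]=[v,v-a,b]+[v-a,a,b].
$$
This identity reduces the number of points of height above $2r/3$ if there are at least two. So let $v$ be the only such point. The same identity lets us assume that $h(a),h(b)<h(v)/2$. Now we run the process above, using
$$
[v,a,b]=[v,a,c]+[v,c,b]+[a,b,c].
$$
The last term is zero if $c=a+b$, and it is a frame in $F_{r/2}$ otherwise.
\endproof

\section{Towards a parametrization in dimension three}
\label{secApprox}

Lemma~\ref{standard} does not provide a basis of $S$, because the reduction may produce lower and lower frames forever. In this section, we construct projections onto $F_\eps$ that annihilate a given element for most $x$.

Probabilities refer to the standard Gaussian distribution of $x\in\R^3$. A family of linear maps $\pi_x:S\to S$, indexed by generic $x$, is {\it natural} if $\pi_{\Phi^Tx}=\Phi^{-1}\pi_x\Phi$ for $\Phi\in{\rm GL}(3,\Z)$, and $x\mapsto\pi_xs$ is a measurable map into the countable set $S$ for each $s$. The constructions below are measurable and use only the pair $(\Z^3,h)$, so they are natural.

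\begin{prop}
\label{runge}
Let $s^1,\ldots,s^k:\R^3\to S$ be measurable, and let $\eta>0$. For every sufficiently small $\eps>0$, there is a natural family of projections $\pi_x$ of $S$ onto $F_\eps$ such that, with probability at least $1-\eta$, we have $\pi_xs^i(x)=0$ for all $i$.
\end{prop}

We need two constructions. The first attaches to a line a frame that hardly depends on auxiliary choices. Fix $\delta>0$ and a positive integer $N$. Let $\Delta=\{a,b,c\}$ be a frame, and let $\ell=ab$. We apply the subtractive Euclidean algorithm to $a,b$, replacing the higher vector by the difference, until both heights are below $\delta$. Let $a',b'$ be the result, with $h(a')<h(b')$. Let $\pm c'$ minimize $|h|$ among the vectors $c+ia'+jb'$ with $i,j\in\Z$ and $|j|\leq N$. We call the frame $\Theta(\Delta,\ell)=\{a',b',c'\}$, with the marked point $a'\in\ell$, the {\it anchor} of $(\Delta,\ell)$.

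\begin{lemma}
\label{anchor}
If the frames $\Delta$ and $\Delta'$ both have two points on $\ell$, then
$$
\lim_{\delta\to0}\,\limsup_{N\to\infty}\,\mathbb P\big(\Theta(\Delta,\ell)\neq\Theta(\Delta',\ell)\big)=0,
$$
where anchors are compared together with their marked points.
\end{lemma}
\proof
The cones spanned by the successive pairs of the algorithm increase, and they exhaust the open half-plane $\{h>0\}$ in the plane of $\ell$. So some pair of the first run contains the initial pair of the second run in its cone. A basis lying in the cone of another basis arises from it by repeatedly replacing one vector by the sum of the two, and the algorithm undoes these steps. Hence the two runs merge. They give the same $a',b'$ with probability tending to $1$ as $\delta\to0$.

Fix $\delta$, and fix the restriction of $h$ to the plane of $\ell$ such that this happens. The third vector of $\Delta'$ is $\pm(c+i_0a'+j_0b')$ for some integers $i_0,j_0$. Let $g_N$ be the largest gap between the numbers $jh(b')$, $|j|\leq N$, modulo $h(a')$. Then $g_N\to0$. If the anchors differ, then $|h(c+ia'+jb')|\leq g_N$ for some $i$ and one of at most $2|j_0|$ values of $j$. This confines $h(c)$ modulo $h(a')$ to a set of measure at most $4|j_0|g_N$. The conditional distribution of $h(c)$ is absolutely continuous, so dominated convergence finishes the proof.
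\endproof

The second construction joins two frames by a path in a tree. It is Voronoi's construction of perfect forms \cite{Vor08}, applied to the projection of a slab of a lattice. Its use is suggested by the treeability of free actions of the isometry group of the hyperbolic plane, due to Conley, Gaboriau, Marks, Tucker-Drob \cite{CGMT}.

Let $\Lambda\subset\R^2\times\R$ be a lattice of determinant one, and put $\Lambda^+=\{(y,t)\in\Lambda:0<t\leq1\}$. Call $\Lambda$ {\it admissible} if $t\neq0$ on $\Lambda\setminus\{o\}$ and $y\neq o$ on $\Lambda^+$. For such $\Lambda$, let $K$ be the set of quadratic forms $q$ on $\R^2$ with $q(y)\geq1$ for all $(y,t)\in\Lambda^+$. By Minkowski's theorem, every centred open ellipse of area greater than $4$ contains such a $y$. So the forms in $K$ are positive definite, with determinant bounded below. It follows that $K$ is locally a polyhedron. For a positive definite matrix $\tau$, the function ${\rm tr}(q\tau)$ is proper on $K$, locally uniformly in $\tau$, and attains its minimum at a vertex. Hence the normal cones
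$$
{\rm pos}\{yy^T:(y,t)\in\Lambda^+,\ q(y)=1\}
$$
at the vertices $q$ tile the positive definite matrices in a locally finite way. Projectively, this is a tiling of an open disc by inscribed polygons. Each side separates the disc, so the adjacency graph of the polygons is a tree.

We label the polygon of $q$ by the vector $(y,t)\in\Lambda^+$ with $q(y)=1$ and the least $t$. If $\tau$ and $\tau'$ lie in interiors of polygons, then $\omega(\Lambda,\tau,\tau')$ denotes the sequence of labels along the path in the tree from the first polygon to the second. Otherwise, it is undefined.

Put $\hat a=a/h(a)$ for a point $a$. For a point $v$ and $0<\eps<h(v)$, let $\Lambda$ be the image of $\Z^3$ under
$$
z\mapsto\big(A(z-h(z)\hat v),\,h(z)/\eps\big),
$$
where the linear isomorphism $A:\ker h\to\R^2$ is scaled to give determinant one. This lattice is admissible. For a frame $\Theta$, let $\tau(\Theta)=\sum yy^T$, where $y=A(\hat a-\hat b)$ and $\{a,b\}$ runs over the pairs in $\Theta$. We write $\omega_{v,\eps}(\Theta,\Theta')$ for $\omega(\Lambda,\tau(\Theta),\tau(\Theta'))$, pulled back to $\Z^3$ and read as a sequence of points. It does not depend on $A$.

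\begin{lemma}
\label{tree}
For points $v,v'$ and frames $\Theta,\Theta'$, the probability that $\omega_{v,\eps}(\Theta,\Theta')$ and $\omega_{v',\eps}(\Theta,\Theta')$ are defined and equal tends to $1$ as $\eps\to0$.
\end{lemma}
\proof
The claim depends only on the measure class. By a change of basis, Fubini's theorem and rescaling, we may assume that $v=e_3$ and $x=(\theta,1)$, where $\theta\in\R^2$ has an absolutely continuous distribution. With $Az=\eps^{1/2}(z_1,z_2)$, the lattice belonging to $v$ is
$$
\Lambda_\eps(\theta)=\{(\eps^{1/2}z_1,\,\eps^{1/2}z_2,\,\eps^{-1}(\theta_1z_1+\theta_2z_2+z_3)):z\in\Z^3\}.
$$
The lattice belonging to $v'$ is its image under the shear $(y,t)\mapsto(y+\eps^{3/2}t\,d(\theta),t)$. The vector $d(\theta)$ and the points $\tau(\Theta),\tau(\Theta')$ of the disc do not depend on $\eps$, and they are continuous in $\theta$ off finitely many lines. By the equidistribution of expanding horospheres (Kleinbock, Margulis \cite[Proposition~2.2.1]{KlM96}), the distribution of $(\theta,\Lambda_\eps(\theta))$ tends weakly to the product of the distribution of $\theta$ and the invariant probability measure on lattices.

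Let $\mathcal O$ be the open set of pairs $(\theta,\Lambda)$ near which $\omega$ is defined for all admissible lattices and has constant coordinates in a continuously varying lattice basis. We claim that $\mathcal O$ has full measure. Write $\Lambda=g\Z^3$. For almost every $g$, the lattice is admissible and has no vector with $t=1$. A vertex $q$ of $K$ is determined by three lattice vectors, and the value of $q-1$ at any other lattice vector is a rational function of $g$. For almost every $g$, each of these countably many functions is either non-zero at $g$ or identically zero. As $q$ is positive definite, only finitely many lattice vectors matter near $g$. So each polygon persists under small perturbations, with the same vertices and label, and adjacent polygons remain adjacent. Finally, for fixed $\tau$, lying on the chord given by two independent lattice vectors is a proper algebraic condition on $g$. This proves the claim.

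Choose an open set of measure close to $1$ with compact closure in $\mathcal O$, on which $d$ is bounded. For small $\eps$, the pair $(\theta,\Lambda_\eps(\theta))$ lies in this set with probability close to $1$. By compactness, the shear then does not change the coordinates of $\omega$.
\endproof

\proof[Proof of Proposition~\ref{runge}]
Given $\delta$, $N$ and $\eps$, we define linear maps $\sigma_v:S_v\to S$. If $h(v)\leq\eps$, then $\sigma_v=0$. Otherwise, we use the basis of Lemma~\ref{standard} (i). Let $\Delta=[v,a,b]$ be standard, with $h(a)<h(b)<h(v)$. Then $\Delta_v=(v,\ell')-(v,\ell)$ for $\ell=va$ and $\ell'=vb$. Let $\Theta,\Theta'$ be the anchors of $(\Delta,\ell)$ and $(\Delta,\ell')$, with marked points $p\in\ell$ and $p'\in\ell'$. If $\omega_{v,\eps}(\Theta,\Theta')=(z_0,\ldots,z_m)$, then we set
$$
\sigma_v(\Delta_v)=[v,p]+[p,z_0]+[z_0,z_1]+\ldots+[z_{m-1},z_m]+[z_m,p']+[p',v].
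$$
If the sequence is undefined, then we set $\sigma_v(\Delta_v)=0$. Put $Es=\sum_v\sigma_v(s_v)$, and note that $E$ vanishes on $F_\eps$. Let $\pi_x$ be $1-E$ followed by the projection onto $F_\eps$ along the standard frames with top higher than $\eps$. This is a natural family of projections onto $F_\eps$. It suffices to show that, for suitable parameters, $Es=s$ holds for all $s=s^i(x)$ with probability at least $1-\eta$.

By Lemma~\ref{standard} (i), each such $s$ has an expansion
$$
s=\sum_jc_j\big((v_j,\ell_j')-(v_j,\ell_j)\big)
$$
coming from finitely many standard frames $\Delta_j$ with tops $v_j$. Outside an event of probability $\eta/3$, only finitely many such expansions occur. By Lemma~\ref{anchor}, we can choose $\delta$ and then $N$ such that, outside a further event of probability $\eta/3$, the anchors in each expansion depend only on the line. We write them as $\Theta_\ell$, with marked points $p_\ell$. The anchors take countably many values. So by Lemma~\ref{tree}, for all small $\eps$ and outside a third event of probability $\eta/3$, the sequences $\omega_{v_j,\eps}(\Theta_{\ell_j},\Theta_{\ell_j'})$ are defined and can all be computed in the tree of $v_1$.

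Assume that $x$ avoids the three events, and choose a root of that tree. Let $\beta(\ell)$ be the sum of the steps $[z,z']$ along the path of labels from the root to the polygon of $\tau(\Theta_\ell)$, followed by the step to $p_\ell$. Put $\psi(\ell)=\beta(\ell)-(p_\ell,\ell)$. The common initial part of two paths from the root cancels, so the image of the $j$-th basis element is
\begin{align*}
&[v_j,p_{\ell_j}]-\beta(\ell_j)+\beta(\ell_j')+[p_{\ell_j'},v_j]\\
&\qquad=(v_j,\ell_j')-(v_j,\ell_j)+\psi(\ell_j')-\psi(\ell_j).
\end{align*}
We multiply by $c_j$ and sum over $j$. The coefficients of $s$ sum to zero on each line, so the terms with $\psi$ cancel, and $Es=s$.
\endproof

\section{The proof of Theorem~\ref{three}}
\label{secThree}

We first correct the standard frames so that they form a basis. Let $s^1,s^2,\ldots$ enumerate $S$. Using Proposition~\ref{runge}, we choose inductively numbers $\infty=\eps_0>\eps_1>\ldots$ tending to $0$, and natural families of projections $\pi_k$ onto $F_{\eps_k}$, such that
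$$
\mathbb P\big(\pi_k\pi_{k-1}\cdots\pi_1s^i=0\mbox{ for all }i\leq k\big)\geq1-2^{-k}.
$$
Let $Y$ be the set of generic $x$ for which every $s\in S$ is annihilated by some $\pi_k\cdots\pi_1$. It is a measurable union of orbits, and it has full measure by the Borel--Cantelli lemma. For a standard frame $\Delta$ whose top has height in $(\eps_k,\eps_{k-1}]$, we put $\Delta^*=\Delta-\pi_k\Delta$.

\begin{lemma}
\label{basis}
For $x\in Y$, the elements $\Delta^*$ form a basis of $S$.
\end{lemma}
\proof
By Lemma~\ref{standard} (ii), those belonging to a given $k$ form a basis of $F_{\eps_{k-1}}\cap\ker\pi_k$, which is a complement of $F_{\eps_k}$ in $F_{\eps_{k-1}}$. The sum of these complements is direct. It contains every $s\in S$, because $s=\sum_k(1-\pi_k)\pi_{k-1}\cdots\pi_1s$, and this sum is finite.
\endproof

\proof[Proof of Theorem~\ref{three}]
Let $\Omega_3\cap Y=\widetilde\Omega_3\cap Y$. For $x$ in this set, $\Delta=[e_1,e_2,e_3]$ is standard. We write $\pi_k\Delta$ as a rational combination of frames with heights at most $\eps_k<x_3$, taking the first such expression in a fixed enumeration. Inserting \eqref{mu} into
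$$
R\varrho(x)=x_1x_2x_3\,\mu_x(\Delta-\pi_k\Delta)
$$
defines $R$ at $x$ in the required form. For $x\in Y$, the standard frames correspond bijectively to the points $y\in\Omega_3$ of the orbit of $x$. By naturality, the value of $\mu_x$ at the corresponding $\Delta^*$ is $\pm R\varrho(y)/(y_1y_2y_3)$.

For any orbit $O$, consider the finite linear forms in the unknowns $\varrho(y)$, $y\in O\cap D_3$. Call the forms expressing symmetry and \eqref{threeterm} the {\it relations}. For $O\subset Y$, Lemma~\ref{basis} says the following.
\begin{quote}
$(*)$ Modulo the relations, the forms $R\varrho(y)$, $y\in O\cap\Omega_3$, are a basis of the finite linear forms.
\end{quote}
On each remaining orbit, we choose a basis modulo the relations among the unknowns themselves. We put the corresponding points into $\Omega_3$, and set $R\varrho=\varrho$ there. Now $(*)$ holds for every orbit.

Thus each $\varrho(x)$ is a finite combination of values of $R\varrho$ and of relations. For $x\in Y$, after passing from $\varrho(y)$ to $\varrho(y)/(y_1y_2y_3)$, such a formula is given by finitely many rational numbers and integer matrices. There are countably many formulas, and each is valid on a measurable set. The complement of $Y$ is null. So $\varrho$ is measurable whenever $R\varrho$ and the values of the relations are. Together with Theorem~\ref{alln} and its proof, this gives (i).

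We turn to (ii). Let $\varrho_0$ and $\varrho_1$ satisfy (A). The term $\varrho_1(a+b,b,c)$ is symmetric in $a,b$ and invariant under $c\mapsto\pm c+ia+jb$. So for $\varrho_2$ symmetric in $a,b$, it suffices to impose (B) for $0<a\leq b$. This equation determines $\varrho_2(a,a+b,c)$ from $\varrho_2(a,b,c)$ and the data. Indeed, $(b,a+b)\in\Omega_2$ if $a<b$, while the two terms with $\varrho_2$ on the right coincide if $a=b$. Each pair $(a,b')$ with $b'\geq2a>0$ is reached exactly once in this way. By induction on $\lfloor b'/a\rfloor$, the data on $\Omega_2\times\R$ extend uniquely to a measurable $\varrho_2$ satisfying (A) and (B).

By $(*)$ and the measurability just proved, it remains to show that the inhomogeneous system (B) for $\varrho_3$ has some symmetric solution, measurable or not. On the boundary of $D_3$, the only conditions concern $\varrho_3(0,a,b)$, and the same recursion solves them.

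In the interior of $D_3$, we use \eqref{boxvalue} with $j=0$ and $z=o$. For each $x$, this defines $\xi$ on positive cones of dimension at most two, and $\xi$ is additive with respect to \eqref{split}. For $H>0$ and a positive cone $C$, let $\nu(C)$ be the finite sum of $\xi(C(v))$ over the primitive $v\in C$ with $h(v)\leq H$. For three-dimensional $C$, we set
$$
\xi(C)=\nu(C)-\frac12\sum_F\big(\xi(F)-\nu(F)\big),
$$
where $F$ runs over the three open facets of $C$. This is a symmetric function of the heights of the generators. It is additive with respect to \eqref{split} if $h(v_1+v_2)\leq H$. To see this, note that $\nu$ is additive and that $\xi-\nu$ vanishes on the new ray. The new inner wall is counted once with weight $1$ and twice with weight $-\frac12$.

Hence every finite subsystem of (B) has a symmetric solution. A system of linear equations with finitely many terms each is solvable if all its finite subsystems are. This proves (ii).
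\endproof

\section{The proof of Theorem~\ref{sharp}}
\label{secSharp}

The spanning trees of Lemma~\ref{standard} have no counterpart for $n\geq4$. The obstruction is the following consequence of known results.

\begin{lemma}
\label{ltwo}
Let $d\geq3$. A linear map $\mu:\St_d\to\R$ whose values on the symbols are square summable is zero.
\end{lemma}
\proof
Let $G\subset{\rm SL}(d,\Z)$ be torsion-free of finite index, and let $r=\binom d2$. By Borel, Serre \cite{BoS73}, $G$ is a duality group of dimension $r$ whose dualizing module is the integral Steinberg module. Hence ${\rm Hom}_G(\St_d,\ell^2G)=H_r(G,\ell^2G)$. This top homology is a Hilbert $G$-module, and its dimension is the $r$-th $\ell^2$-Betti number of $G$. All $\ell^2$-Betti numbers of lattices in ${\rm SL}(d,\R)$ vanish for $d\geq3$ (Borel \cite{Bor85}, Gaboriau \cite{Gab02}). So the homomorphism $s\mapsto(\mu(\gamma^{-1}s))_{\gamma\in G}$ is zero.
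\endproof

Let $n\geq4$. Let $X$ be the set of generic $x$ with $0<x_1<\ldots<x_n$, and let $X_H=X\cap\{x_n\leq H\}$. In terms of $f(x)=\varrho(x)/(x_1\cdots x_n)$, equation \eqref{threeterm} reads
\begin{equation}
\label{feq}
f(x)=f(x')+f(x''),
\end{equation}
where $x',x''\in X$ arise from $x$ by replacing one or the other of two coordinates by their sum, and then sorting. For a generic orbit $O$, let $U_H\subset\ell^2(O\cap X_H)$ be the closed subspace defined by those equations \eqref{feq} that involve only points of $X_H$.

We use the von Neumann dimension for measure preserving equivalence relations (see \cite{Gab02}). Consider a measurable family of closed subspaces $U\subset\ell^2(O\cap X_H)$, one for each orbit, with orthogonal projections $p_U$. Its dimension is
$$
\dim U=\int_{X_H}\langle p_U\delta_x,\delta_x\rangle\,dx.
$$
It is zero only if $U=0$ for almost every orbit. It is continuous under decreasing intersections, and it satisfies the rank--nullity formula for bounded measurable families of operators.

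\begin{prop}
\label{UH}
For every $H>0$, we have $U_H=0$ for almost every orbit.
\end{prop}
\proof
By scaling, $\dim U_H=cH^n$ with $0\leq c<\infty$. We show that the restriction $U_H\to U_{2H/3}$ is injective. This gives $c\leq(2/3)^nc$, and hence $c=0$.

Let $f\in U_H$ vanish on $X_{2H/3}$, and fix $x$ in the orbit. By \eqref{mu}, $f$ defines a function $\mu$ on the bases with all $|h(v_i)|\leq H$. It satisfies those defining relations of $\St_n$ that involve only such bases. Call $w$ {\it low} if $|h(w)|\leq2H/3$. Then $\mu$ vanishes on bases of low vectors.

Let $v$ be primitive with $2H/3<h(v)\leq H$. Each element of $\Z^n/\Z v$ has a low lift, and two distinct low lifts differ by $\pm v$. If $w$ and $w+v$ are both low, then \eqref{manin} gives $\mu([v,w,\ldots])=\mu([v,w+v,\ldots])$ when the remaining vectors are low. So $\mu([v,w_2,\ldots,w_n])$, with low $w_i$, defines a square summable function on the bases of $\Z^n/\Z v$. It is alternating and unchanged by sign changes. It also satisfies \eqref{manin}. Indeed, any three points of the circle $\R/h(v)\Z$ lie in an arc of length $2h(v)/3$, so the lifts can be chosen such that $w_2$, $w_3$ and $w_2+w_3$ are all low. By Lemma~\ref{ltwo}, this function is zero.

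Thus $\mu$ vanishes on bases in which at most one vector is not low. Suppose that two vectors $v,v'$ of a basis are not low. We may assume that they are positive, and then $v-v'$ is low. The relation $[v,v',\ldots]=[v,v-v',\ldots]+[v-v',v',\ldots]$ and induction give $\mu=0$.
\endproof

\proof[Proof of Theorem~\ref{sharp}]
For $n=1$ and $n=2$, we use Theorems~\ref{alln} and \ref{planar}. For $n=3$, we use Theorem~\ref{three}, noting that $\varrho_3(\Phi^Tx)$ is a fixed function of $x$ times $Z(\Phi[0,1]^3)(x)$.

Let $n\geq4$, and suppose that there is a free parametrization over $\Omega$. By Lemma~\ref{sweep} and \eqref{boxvalue}, for generic $x$ it has the form
$$
\tilde\varrho(x)=\sum_yc(x,y)f(y).
$$
Here $c$ is measurable, and the sum runs over finitely many $y\in X$ in the orbit of $x$.

Let $L^0$ denote measurable functions modulo null sets, with local convergence in measure. Let $V\subset L^0(X)$ be the closed subspace of solutions of \eqref{feq}. The parametrization induces a continuous linear surjection $V\to L^0(\Omega)$. It is also injective. Indeed, after we set it equal to zero on a null union of orbits, an element of the kernel comes from a valuation with $\tilde\varrho=0$ everywhere. The example $\mathcal L_+$ shows that $V\neq0$, so $\Omega$ has positive measure. By the open mapping theorem, the inverse $T:L^0(\Omega)\to V$ is continuous.

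By Kwapie\'n \cite{Kwa73}, a continuous linear operator between such spaces has the form $Tg(y)=\sum_ia_i(y)g(\phi_i(y))$. Here the $a_i$ are measurable, the $\phi_i$ are non-singular measurable maps, and for almost every $y$ only finitely many $a_i(y)$ are non-zero. Put $\kappa(y,x)=\sum_{\phi_i(y)=x}a_i(y)$. We apply $T$ to the indicator functions of the countably many rational boxes, which separate the points of any finite set. After discarding a null union of orbits, we find that every row $\kappa(y,\cdot)$ is finitely supported, that every column $\kappa(\cdot,x)$ satisfies \eqref{feq}, and that
$$
\sum_yc(x,y)\kappa(y,x)=1\mbox{ \ for }x\in\Omega.
$$
In particular, $\kappa(\cdot,x)$ does not vanish identically on the orbit of $x$.

Choose a signed permutation matrix $A$ such that $AX\cap\Omega$ has positive measure. For $x,y\in X_H$ in the same orbit, put $M(y,x)=\kappa(y,Ax)$ if $Ax\in\Omega$, and $M(y,x)=0$ otherwise. For large $H$, this measurable family of matrices is not almost everywhere zero. Its rows are finitely supported. So $M\zeta$ is defined for every $\zeta\in\ell^2(O\cap X_H)$, and it satisfies \eqref{feq} in $X_H$.

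Let $\Phi_1,\Phi_2,\ldots$ enumerate ${\rm GL}(n,\Z)$. Let $B_m$ be the set of $y\in X_H$ whose row is bounded by $m$ and supported in $\{\Phi_1^Ty,\ldots,\Phi_m^Ty\}$. These sets increase to $X_H$ up to a null set. The matrix $M_m=\mathbf 1_{B_m}M$ has at most $m$ non-zero entries in each row and column, so it is a bounded operator. The subspace
$$
N_m=\bigcap_{l\geq m}\ker(M_l-M_m)
$$
has codimension at most the measure of $X_H\setminus B_m$. For $\zeta\in N_m$, we have $M\zeta=M_m\zeta\in U_H$, and hence $M\zeta=0$ by Proposition~\ref{UH}. Thus $\ker M_l$ contains $N_m$ for all $l$ and $m$, and so it has codimension zero. We conclude that $M=0$ almost everywhere, a contradiction.
\endproof

\end{document}
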